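\documentclass[prl,twocolumn,10pt]{revtex4-1}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[english]{babel}
\newcommand{\dd}{{\rm d}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Exact high-dimensional polaron response from the optimal quadratic action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Jensen-Feynman bound, minimized over all quadratic actions, assigns an absorption spectrum to the Fr\"ohlich polaron. It is proved that this spectrum is the exact absorption of the Fr\"ohlich Hamiltonian in the limit of infinite spatial dimension. This holds for every coupling $\alpha$ outside a bounded and at most countable set, and the energy converges without exception. The self-consistency equation for the spectrum is then solved at strong coupling. The line is a semicircle centered at $4\alpha^2/9\pi$, with full width at half maximum $\alpha\sqrt{2/\pi}$. The variational linewidth therefore grows with the coupling and does not saturate, as an earlier estimate suggested.
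\end{abstract}
\maketitle

An electron in a polar crystal drags along a cloud of optical phonons, and Fr\"ohlich's Hamiltonian~\cite{Frohlich} is the standard description of the resulting polaron. Its ground state is by now well understood. Feynman's variational bound~\cite{Feynman} is accurate at all couplings, and there are rigorous strong coupling results for the energy~\cite{BS} and the effective mass~\cite{BMSV}.

Much less is established for the optical absorption. The impedance of Feynman, Hellwarth, Iddings and Platzman (FHIP)~\cite{FHIP} leads to unphysically sharp lines at large coupling~\cite{DSG}, where diagrammatic Monte Carlo finds a broad band~\cite{Mishchenko}. Adiabatic expansions and extended memory function schemes reproduce that band~\cite{Filippis,KD,KTD}, but they cover the range of couplings by joining different approximations.

A single scheme for all couplings is obtained by optimizing over every quadratic action. The optimality condition is due to Adamowski, Gerlach and Leschke~\cite{AGL} and to Saitoh~\cite{Saitoh}. It was solved numerically in imaginary time by Rosenfelder and Schreiber~\cite{RS}. Self-consistent equations for the response go back to Thornber~\cite{Thornber} and to Valainis~\cite{Valainis}, who evaluated the absorption numerically in several cases. Sels~\cite{Sels} obtained the absorption of the optimal model analytically at weak coupling, and elsewhere by an ill-conditioned numerical continuation, with good agreement with Monte Carlo up to intermediate coupling. From a two-parameter ansatz he inferred that the linewidth approaches a constant as $\alpha\to\infty$. He also stressed that an accurate energy need not imply an accurate spectrum. One is left to ask: \emph{Is there a limit in which the variational spectrum is exact beyond weak coupling, and what is its true line shape?}

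This note answers both questions. The limit is that of many spatial dimensions. For the energy this is what one expects from the formal $1/d$ expansion~\cite{Smondyrev}, but I know of no earlier proof, for either the energy or the spectrum. The results are stated below and proved in the Supplementary Information.

Set $\hbar$, the band mass and the phonon frequency to one. In $d\geqslant3$ dimensions, eliminating the phonons gives the action~\cite{Feynman,PWD}
\begin{equation}
\mathcal S=\int_0^\beta\frac{\dot{\bf x}^2}{2}\dd t-\frac{\alpha_d}{\sqrt2}\int_0^\beta\!\dd t\int_0^t\!\dd s\,\frac{e^{-(t-s)}}{|{\bf x}(t)-{\bf x}(s)|}.
\label{eq:action}
\end{equation}
As in the scaling relation of Ref.~\cite{PWD}, I choose
\begin{equation*}
\alpha_d=\frac{d\,c\,\ell_d}{\sqrt2},\qquad c=\frac{2\alpha}{3\sqrt\pi},
\end{equation*}
where $1/\ell_d=\langle|{\bf z}|^{-1}\rangle$ for a standard Gaussian vector ${\bf z}\in\mathbb R^d$. Then $\alpha_3=\alpha$, and the variational problem is the same in every dimension. A quadratic action with memory function $\Gamma\geqslant0$ bounds the ground state energy by $E_d/d\leqslant\E[\Gamma]$, where~\cite{AGL,Saitoh,Sels}
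\begin{eqnarray}
\E[\Gamma]&=&\int_0^\infty\frac{\dd\omega}{2\pi}\left[\log(1+\Gamma)-\frac{\Gamma}{1+\Gamma}\right]\nonumber\\
&&-\frac c2\int_0^\infty\dd t\,\frac{e^{-t}}{\sqrt{G(t)}},\label{eq:E}\\
G(t)&=&\frac2\pi\int_0^\infty\dd\omega\,\frac{1-\cos\omega t}{\omega^2(1+\Gamma(\omega))}.\label{eq:G}
\end{eqnarray}
A minimizer satisfies
\begin{equation}
\Gamma(\omega)=\int_0^\infty\!\dd t\,\frac{1-\cos\omega t}{\omega^2}\,w(t),\quad w=\frac{c\,e^{-t}}{G^{3/2}}.
\label{eq:EL}
\end{equation}
The model has a physical absorption $\Lambda=\pi\rho/2$ if there is a probability measure $\rho$ on $[0,\infty)$ such that
\begin{equation}
\frac{1}{\omega^2(1+\Gamma(\omega))}=\int\frac{\rho(\dd\nu)}{\omega^2+\nu^2},
\label{eq:rho}
\end{equation}
or equivalently
\begin{equation}
G(t)=\int\rho(\dd\nu)\,\phi_\nu(t),\qquad\phi_\nu(t)=\frac{1-e^{-\nu t}}{\nu}.
\label{eq:spectral}
\end{equation}
The exact counterpart of $\rho$ is given by the Kubo formula,
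\begin{equation}
\rho_d(\nu)=\frac{\delta(\nu)}{m_d^*}+\frac2\nu\langle\Psi|p_1\,\delta(\nu-H+E_d)\,p_1|\Psi\rangle .
\label{eq:Kubo}
\end{equation}
Here $H$ is the Fr\"ohlich Hamiltonian at zero total momentum, $\Psi$ its ground state, $p_1$ a component of the electron momentum and $m_d^*$ the effective mass. The first result relates the two spectra.

\emph{(I) For every $\alpha>0$, $E_d/d\to\min\E$ as $d\to\infty$. There are a finite $\alpha_*$ and an at most countable set $\mathcal X\subset(3/2,\alpha_*)$ such that for $\alpha\notin\mathcal X$ the minimizer is unique, has the form~\eqref{eq:rho}, and}
\begin{equation}
\lim_{d\to\infty}\int f\,\dd\rho_d=\int f\,\dd\rho
\label{eq:limit}
\end{equation}
\emph{for every bounded continuous function $f$.}

The idea is that $1/|{\bf x}|$ is a convex function of ${\bf x}^2$, and hence a maximum over harmonic springs. At large $d$ the best choice of springs dominates the path integral. The difficulty is that this choice could depend on time, while Eq.~\eqref{eq:E} contains only stationary models. Stiffening one spring, however, always makes it cheaper to stiffen another, and this forces one of the best choices to be stationary. The argument survives the addition of a small source for $G(\tau)$. That is why it determines the spectrum as well as the energy.

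To find $\rho$ one can stay on the real frequency axis, in the spirit of Refs.~\cite{Thornber,Valainis}. Let $1/M$ be the weight of $\rho$ at $\nu=0$ and let $g=\int_{\nu>0}\rho(\dd\nu)/\nu$. If $X$ is a random frequency with distribution $\rho(\dd\nu)/(g\nu)$ on $\nu>0$, then $G=g+t/M-g\langle e^{-tX}\rangle$. The binomial series $(1-x)^{-3/2}=\sum_nb_nx^n$ gives
\begin{eqnarray}
w(t)&=&\int J(\dd\nu)e^{-\nu t}=\frac{c}{g^{3/2}}\sum_{n\geqslant0}b_n\langle e^{-t\Omega_n}\rangle,\nonumber\\
\Omega_n&=&1+Y_n+X_1+\dots+X_n.
\label{eq:J}
\end{eqnarray}
The summands are independent, the $X_i$ are copies of $X$, and $Y_n$ is gamma distributed with $\langle e^{-tY_n}\rangle=[1+t/(Mg)]^{-n-3/2}$. Each excitation of the bath thus consists of one phonon, a recoil energy and $n$ internal quanta. The memory function is
\begin{equation}
\Gamma(\omega)=\int\frac{J(\dd\nu)}{\nu(\nu^2+\omega^2)},
\label{eq:GammaJ}
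\end{equation}
and Eq.~\eqref{eq:rho} returns a new $\rho$. This cycle requires convolutions and a dispersion integral, but no inverse Laplace transform.

\emph{(II) Every step of the cycle yields a positive spectrum that obeys the f-sum rule and has no weight in $0<\nu<1$. Started from the free electron the Green functions decrease, and started from a sufficiently tightly bound one they increase. At every $\alpha$ the two sequences enclose all minimizers. For $\alpha\leqslant3/2$ and for $\alpha\geqslant\alpha_*$ both converge to the minimizer.}

The first step from the free electron is the weak coupling result of Ref.~\cite{Sels}. At strong coupling the fixed point itself can be found.

\emph{(III) Let $v=c^2=4\alpha^2/9\pi$. As $\alpha\to\infty$, the distribution of $(\nu-v)/\sqrt v$ under $\rho$ converges weakly to the semicircle law of variance $3/8$. In this sense}
\begin{equation}
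\Lambda(\omega)\simeq\frac{\sqrt{r^2-(\omega-v)^2}}{r^2},\qquad r=\alpha\sqrt{\frac{2}{3\pi}},
\label{eq:semicircle}
\end{equation}
\emph{for $|\omega-v|<r$, and the weight outside this interval vanishes.}

The full width at half maximum of Eq.~\eqref{eq:semicircle} is
\begin{equation*}
\sqrt3\,r=\alpha\sqrt{2/\pi}\approx0.80\,\alpha .
\end{equation*}
The ansatz $\Gamma=\omega_0^2/\omega^2+\delta/\omega$ of Ref.~\cite{Sels} gives instead the limiting width $8\pi\log2/(\pi^2-2)\approx2.2$. That saturation is a property of the ansatz. In the optimal model any window of fixed width carries a vanishing fraction of the oscillator strength.

The semicircle arises because only two terms of Eq.~\eqref{eq:J} matter near the line. The term $n=0$ supplies the restoring force that places the resonance at $v$. The term $n=1$ is a copy of the line itself, displaced by a single phonon, and the resonance decays into this copy. For $R(\zeta)=\sqrt v\int\rho(\dd\nu)/(v+\sqrt v\zeta-\nu)$ this leads to
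\begin{equation}
R\left(\zeta-\tfrac38R\right)=1+\mathcal O(\alpha^{-1}),
\label{eq:R}
\end{equation}
an equation familiar from random matrices~\cite{Pastur}. The FHIP impedance is one step of the cycle starting from Feynman's model. It amounts to putting $R=1/\zeta$ inside the bracket, which gives two sharp lines.

The variance admits an independent heuristic check in the Franck-Condon picture~\cite{Filippis,KD}. For an electron in a three-dimensional harmonic well of frequency $v$, the zero-point motion of the lattice shifts and splits the first excitation energy. The mean square shift is
\begin{equation*}
\frac{\sqrt2\alpha}{\pi}\int_0^\infty\dd k\,\frac{k^4}{12v^2}e^{-k^2/2v}=\frac{3v}{8},
\end{equation*}
in agreement with (III). The optimal quadratic action thus contains the whole Franck-Condon broadening of a harmonic well.

In conclusion, minimizing the energy over quadratic actions yields the exact absorption of the infinite-dimensional polaron, and its strong coupling line is a semicircle with a width proportional to $\alpha$. Some questions remain open. I have not shown that $\mathcal X$ is empty. A point of $\mathcal X$ would be a kink in the variational energy, and none was reported in Ref.~\cite{RS}. Equation~\eqref{eq:semicircle} is an envelope and does not resolve phonon sidebands. Finally, no rate is obtained in Eq.~\eqref{eq:limit}, and for $d=3$ the variational spectrum remains an approximation. Its $1/d$ correction is the natural next step.

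\begin{thebibliography}{99}
\bibitem{Frohlich} H. Fr\"ohlich, Adv. Phys. {\bf 3}, 325 (1954).
\bibitem{Feynman} R. P. Feynman, Phys. Rev. {\bf 97}, 660 (1955).
\bibitem{BS} M. Brooks and R. Seiringer, arXiv:2207.03156.
\bibitem{BMSV} R. Bazaes, C. Mukherjee, M. Sellke and S. R. S. Varadhan, arXiv:2307.13058.
\bibitem{FHIP} R. P. Feynman, R. W. Hellwarth, C. K. Iddings and P. M. Platzman, Phys. Rev. {\bf 127}, 1004 (1962).
\bibitem{DSG} J. Devreese, J. De Sitter and M. Goovaerts, Phys. Rev. B {\bf 5}, 2367 (1972).
\bibitem{Mishchenko} A. S. Mishchenko, N. Nagaosa, N. V. Prokof'ev, A. Sakamoto and B. V. Svistunov, Phys. Rev. Lett. {\bf 91}, 236401 (2003).
\bibitem{Filippis} G. De Filippis, V. Cataudella, A. S. Mishchenko, C. A. Perroni and J. T. Devreese, Phys. Rev. Lett. {\bf 96}, 136405 (2006).
\bibitem{KD} S. N. Klimin and J. T. Devreese, Phys. Rev. B {\bf 89}, 035201 (2014).
\bibitem{KTD} S. N. Klimin, J. Tempere and J. T. Devreese, arXiv:1606.00605.
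\bibitem{AGL} J. Adamowski, B. Gerlach and H. Leschke, in \emph{Functional Integration: Theory and Applications}, edited by J. P. Antoine and E. Tirapegui (Plenum, New York, 1980), p. 291.
\bibitem{Saitoh} M. Saitoh, J. Phys. Soc. Jpn. {\bf 49}, 878 (1980).
\bibitem{RS} R. Rosenfelder and A. W. Schreiber, Phys. Lett. A {\bf 284}, 63 (2001).
\bibitem{Thornber} K. K. Thornber, Phys. Rev. B {\bf 3}, 1929 (1971).
\bibitem{Valainis} J. R. Valainis, Ph.D. thesis, California Institute of Technology (1983).
\bibitem{Sels} D. Sels, \emph{Dynamic polaron response from variational imaginary time evolution}, arXiv:1605.04998.
\bibitem{Smondyrev} M. A. Smondyrev, Physica A {\bf 171}, 191 (1991).
\bibitem{PWD} F. M. Peeters, X. Wu and J. T. Devreese, Phys. Rev. B {\bf 33}, 3926 (1986).
\bibitem{Pastur} L. A. Pastur, Theor. Math. Phys. {\bf 10}, 67 (1972).
\bibitem{GL} B. Gerlach and H. L\"owen, Rev. Mod. Phys. {\bf 63}, 63 (1991).
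\bibitem{Topkis} D. M. Topkis, Oper. Res. {\bf 26}, 305 (1978).
\bibitem{BT} G. A. Bley and L. E. Thomas, Commun. Math. Phys. {\bf 350}, 79 (2017); arXiv:1512.00356, Theorem 2.2.
\bibitem{SSV} R. L. Schilling, R. Song and Z. Vondra\v cek, \emph{Bernstein Functions}, 2nd ed. (De Gruyter, Berlin, 2012), Chaps. 3 and 7.
\end{thebibliography}

\newpage
\onecolumngrid
\appendix
\section{Supplementary Information:\\ Exact high-dimensional polaron response from the optimal quadratic action}

Integrals run over $(0,\infty)$ unless stated otherwise, except that integrals over $\rho$ include its atom at zero. Constants $C$ may change from line to line.

\section{Optimal quadratic model}
Write $a=1/(1+\Gamma)$ and $\kappa(\omega,t)=(1-\cos\omega t)/\omega^2$, and define
\begin{equation*}
G_a(t)=\frac2\pi\int\kappa\,a\,\dd\omega,\qquad K[a]=\int\frac{\dd\omega}{2\pi}\,(a-1-\log a).
\end{equation*}
For later use I add a source at a fixed time $\tau>0$,
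\begin{equation*}
\E_{c,\eta}[a]=K[a]-\frac c2\int e^{-t}G_a^{-1/2}\dd t-\eta\,G_a(\tau),\qquad\E_*(c,\eta)=\inf_{0<a\leqslant2}\E_{c,\eta}[a].
\end{equation*}
At $\eta=0$, replacing $a$ by $\min(a,1)$ lowers both terms. Hence $\E_*(c,0)$ is the infimum of Eq.~\eqref{eq:E}.

\emph{Existence.} Suppose the set where $a<1/2$ has measure at most $L$. Let $U$ be the smallest multiple of $2\pi$ exceeding $4Lt$. On a subset of $[0,U]$ of measure at least $U/4$ one has both $\cos u\leqslant0$ and $a(u/t)\geqslant1/2$. Therefore
\begin{equation}
G_a(t)=\frac{2t}{\pi}\int\frac{1-\cos u}{u^2}\,a(u/t)\,\dd u\geqslant\frac{t}{4\pi U}\geqslant\frac{t}{8\pi(\pi+2Lt)}.
\label{eq:low}
\end{equation}
One may take $L=CK[a]$, so $\E_{c,\eta}\geqslant K-C(1+\sqrt K)$, locally uniformly in $(c,\eta)$.

Let $(c_n,\eta_n)\to(c,\eta)$ and let $\E_{c_n,\eta_n}[a_n]$ be bounded above. Then $K[a_n]$ is bounded, and a subsequence converges weak-$*$ in $L^\infty$ to some $a$. The Green functions converge pointwise, and the interaction term converges by Eq.~\eqref{eq:low} and dominated convergence. The convex functional $K$ is lower semicontinuous, so $\E_{c,\eta}[a]\leqslant\liminf\E_{c_n,\eta_n}[a_n]$ along the subsequence. Also, $\E_*$ is concave and upper semicontinuous, being an infimum of affine functions. It follows that minimizers exist, that $\E_*$ is continuous, and that limit points of minimizers are minimizers.

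\emph{Optimality condition.} Set $\eta=0$. For $w\geqslant0$ with $\int tw\,\dd t<\infty$ put $\Gamma_w=\int\kappa w\,\dd t$. Minimizing pointwise gives
\begin{eqnarray*}
-\tfrac12ce^{-t}G_a^{-1/2}&\leqslant&\tfrac14wG_a-\tfrac34(ce^{-t})^{2/3}w^{1/3},\\
K[a]+\frac14\int wG_a\,\dd t&=&\int\frac{\dd\omega}{2\pi}(a-1-\log a+a\Gamma_w)\;\geqslant\;\int\frac{\dd\omega}{2\pi}\log(1+\Gamma_w).
\end{eqnarray*}
Equality holds in the first line exactly for $w=ce^{-t}G_a^{-3/2}$, and in the second exactly for $a=1/(1+\Gamma_w)$. Thus $\E_*(c,0)$ is also the minimum of
\begin{equation*}
\mathcal F[w]=\int\frac{\dd\omega}{2\pi}\log(1+\Gamma_w)-\frac34\int(ce^{-t})^{2/3}w^{1/3}\dd t ,
\end{equation*}
and every minimizer obeys Eq.~\eqref{eq:EL} with a $w$ that minimizes $\mathcal F$. By Eq.~\eqref{eq:low}, $\int\Gamma\dd\omega=\frac\pi2\int tw\,\dd t$ is finite. Below, a \emph{solution} means a solution of Eqs.~\eqref{eq:G} and \eqref{eq:EL} with integrable $\Gamma$.

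\emph{Uniqueness outside a countable set.} Let $w,w'$ belong to two minimizers, and let $\vee$ and $\wedge$ denote their pointwise maximum and minimum. Since $\Gamma_\vee+\Gamma_\wedge=\Gamma_w+\Gamma_{w'}$,
\begin{equation*}
(1+\Gamma_w)(1+\Gamma_{w'})-(1+\Gamma_\vee)(1+\Gamma_\wedge)=(\Gamma_w-\Gamma_\wedge)(\Gamma_{w'}-\Gamma_\wedge).
\end{equation*}
Unless $w\leqslant w'$ or $w'\leqslant w$, the right side is strictly positive. Then $\mathcal F[w\vee w']+\mathcal F[w\wedge w']<\mathcal F[w]+\mathcal F[w']$, which is impossible. So minimizers are ordered, and distinct ones have distinct values of $\int e^{-t}G^{-1/2}\dd t$. They give distinct supporting lines to the concave function $\E_*(c,0)$, which has at most countably many kinks. The set $\mathcal X$ of couplings with more than one minimizer is therefore at most countable. The last section shows that $\mathcal X\subset(3/2,\alpha_*)$.

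\section{High-dimensional limit}
Let $\langle\cdot\rangle_0$ be the Wiener average on $[0,\beta]$, and put
\begin{equation*}
q(s,u)=\frac{|{\bf x}(s+u)-{\bf x}(s)|^2}{d},\qquad Q=\int_0^{\beta-\tau}q(s,\tau)\,\dd s,\qquad I[V]=\int_0^\beta\dd s\int_0^{\beta-s}\dd u\,V(u,q(s,u)).
\end{equation*}
With $V(u,q)=\frac c2e^{-u}q^{-1/2}$, the weight of a path in Eq.~\eqref{eq:action} is $\exp(\sqrt d\,\ell_dI[V])$. Jensen's inequality gives $\ell_d\leqslant\sqrt d$, so this weight is at most $\exp(dI[V])$.

The link with the Hamiltonian is standard. The ground state $\Psi$ is nondegenerate and isolated, and it overlaps with the phonon vacuum~\cite{GL}. By the Feynman-Kac formula, the logarithm of the partition function divided by $\beta$ tends to $-E_d$. Far from the ends of $[0,\beta]$, the interacting average of $e^{ik(x_1(s+\tau)-x_1(s))}$ tends to $\langle\Psi|e^{-\tau(H-E_d+kp_1+k^2/2)}|\Psi\rangle$. At order $k^2$ this gives
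\begin{equation}
G_d(\tau)\equiv\lim_{\beta\to\infty}\frac{\langle Q\rangle}{\beta}=\tau-2\int_0^\tau\dd t\,(\tau-t)\langle\Psi|p_1e^{-t(H-E_d)}p_1|\Psi\rangle=\int\rho_d(\dd\nu)\phi_\nu(\tau).
\label{eq:Gd}
\end{equation}
The measure $\rho_d$ of Eq.~\eqref{eq:Kubo} has unit mass by the f-sum rule.

For a path functional $F$ define
\begin{equation*}
\mathcal P[F]=\limsup_{d\to\infty}\,\liminf_{\beta\to\infty}\frac{1}{d\beta}\log\langle e^{dF}\rangle_0 .
\end{equation*}
The central estimate is
\begin{equation}
\mathcal P\big[I[V]+\eta Q\big]\leqslant-\E_*(c,\eta)\qquad\text{for }|\eta|\leqslant\frac{1}{8\tau^2}.
\label{eq:main}
\end{equation}
I first prove it, for all $c$ and $|\eta|\leqslant1/(4\tau^2)$, with $V$ replaced by a regular interaction. For $0<\epsilon<1$ let $V_\epsilon=\frac c2e^{-u}(q+\epsilon)^{-1/2}$ if $u\leqslant1/\epsilon$, and $V_\epsilon=0$ otherwise. Constants $C_\epsilon$ do not depend on $d$, $\beta$ or the lattice introduced next.

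\emph{Reduction to finitely many Gaussians.} Choose a small $\delta$ that divides $1/\epsilon$, and let $\beta$ be a large multiple of $\delta$. Extend the white noise $\dot{\bf x}$ periodically, so that $q(s,u)$ is defined for all $s\in[0,\beta)$. This only adds positive terms to $I[V_\epsilon]$. The extended integral is the average over $(\sigma,\sigma')\in(0,\delta)^2$ of
\begin{equation*}
I_\delta=\sum_{i,j}h_j\,\big(q(s_i,u_j)+\epsilon\big)^{-1/2},\qquad s_i=i\delta+\sigma,\quad u_j=j\delta+\sigma',\quad h_j=\frac c2\,\delta^2e^{-u_j},
\end{equation*}
with $0\leqslant i<\beta/\delta$ and $0\leqslant j<1/(\epsilon\delta)$. By convexity of the exponential it suffices to bound $\langle e^{d(I_\delta+\eta Q)}\rangle_0$ uniformly in $\sigma,\sigma'$. Note that $\sum_{i,j}h_j\leqslant C\beta$.

Among the tangents of $(q+\epsilon)^{-1/2}$ and the zero function, choose finitely many functions $\lambda_n(q)=\lambda_n(0)-W_nq$ such that
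\begin{equation*}
\max_n\lambda_n(q)\leqslant(q+\epsilon)^{-1/2}\leqslant\max_n\lambda_n(q)+\delta\qquad(q\geqslant0).
\end{equation*}
Order them so that $0\leqslant W_1<\dots<W_{n_0}\leqslant\epsilon^{-3/2}$. Now bound the exponential of the maxima by a sum over all labelings ${\bf n}=(n_{ij})$. Each term is Gaussian and factorizes over the $d$ components, so
\begin{eqnarray*}
\langle e^{d(I_\delta+\eta Q)}\rangle_0&\leqslant&e^{Cd\beta\delta}\sum_{\bf n}e^{d\Phi({\bf n})},\\
\Phi({\bf n})&=&\sum_{i,j}h_j\lambda_{n_{ij}}(0)-\frac12\log\det\Big(1+B+2\sum_{i,j}h_jW_{n_{ij}}\Pi(s_i,u_j)\Big).
\end{eqnarray*}
The operators act on $L^2$ of the circle of length $\beta$. Here $\Pi(s,u)=|\chi\rangle\langle\chi|$ with $\chi$ the indicator function of $[s,s+u]$, and $B=-2\eta\int_0^{\beta-\tau}\Pi(s,\tau)\dd s$. One has $\|B\|\leqslant2|\eta|\tau^2\leqslant1/2$. The number of labelings is $n_0^{\beta/(\epsilon\delta^2)}$, independent of $d$. Only the largest $\Phi({\bf n})$ therefore contributes to $\mathcal P$.

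\emph{The best springs are stationary.} For trace class operators $A,A'\geqslant-1/2$, differentiating along the segment between them gives
\begin{equation}
|\log\det(1+A)-\log\det(1+A')|\leqslant2\|A-A'\|_1 .
\label{eq:trace}
\end{equation}
The integral in $B$ may thus be extended to the whole circle, which changes $\Phi$ by at most $1/2$. After this $\Phi$ is invariant under the cyclic shift $i\to i+1$.

The mixed second derivative of $-\log\det(1+A)$ with respect to the coefficients of $|\chi\rangle\langle\chi|$ and $|\chi'\rangle\langle\chi'|$ is $\langle\chi|(1+A)^{-1}|\chi'\rangle^2\geqslant0$. Since $W_n$ increases with $n$, it follows that
\begin{equation*}
\Phi({\bf n}\vee{\bf n}')+\Phi({\bf n}\wedge{\bf n}')\geqslant\Phi({\bf n})+\Phi({\bf n}').
\end{equation*}
Consequently the pointwise maximum of two maximizers is a maximizer. This lattice argument is due to Topkis~\cite{Topkis}, and related monotonicity was used for the polaron mass in Ref.~\cite{BMSV}. The pointwise maximum of all maximizers is a maximizer that is invariant under the shift. We may therefore take $n_{ij}=n_j$.

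\emph{Evaluation.} For $|s-s'|\leqslant\delta$ one has $\|\Pi(s,u)-\Pi(s',u)\|_1\leqslant2\sqrt{2u\delta}$. By Eq.~\eqref{eq:trace}, replacing $\delta\sum_i\Pi(s_i,u_j)$ by $\int_0^\beta\Pi(s,u_j)\dd s$ changes $\Phi/\beta$ by at most $C_\epsilon\sqrt\delta$. The operator in the determinant is now translation invariant. Its eigenvalues are $1+\Gamma(\omega)$ at $\omega\in2\pi\mathbb Z/\beta$, with
\begin{equation*}
\Gamma(\omega)=\frac4\delta\sum_jh_jW_{n_j}\kappa(\omega,u_j)-4\eta\,\kappa(\omega,\tau)\geqslant-\frac12 .
\end{equation*}
Both $\Gamma$ and its derivative are bounded by $C_\epsilon/(1+\omega^2)$. As $\beta\to\infty$ the frequency sum thus becomes an integral, uniformly in the labels and in $\sigma,\sigma'$. Put $a=1/(1+\Gamma)\leqslant2$ and use $\log(1+\Gamma)=a-1-\log a+a\Gamma$. Up to the errors just listed,
\begin{equation*}
\frac\Phi\beta=\frac1\delta\sum_jh_j\lambda_{n_j}\big(G_a(u_j)\big)+\eta G_a(\tau)-K[a]\leqslant\delta\sum_jV_\epsilon\big(u_j,G_a(u_j)\big)+\eta G_a(\tau)-K[a].
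\end{equation*}
Minkowski's inequality gives $|\sqrt{G_a(u)}-\sqrt{G_a(u')}|\leqslant\sqrt{2|u-u'|}$. So the Riemann sum is within $C_\epsilon\sqrt\delta$ of its integral. Since $V_\epsilon\leqslant V$, the right side is at most $-\E_*(c,\eta)+C_\epsilon\sqrt\delta$. Letting $\delta\to0$ proves Eq.~\eqref{eq:main} for $V_\epsilon$.

\emph{Removal of the regularization.} Use $q^{-1/2}-(q+\epsilon)^{-1/2}\leqslant q^{-1/2}\min(1,\epsilon/q)$, together with $e^{-u/2}\leqslant\epsilon^{1/4}$ for $u>1/\epsilon$. Then
\begin{equation*}
0\leqslant V-V_\epsilon\leqslant\tfrac c2\,\epsilon^{1/4}e^{-u/2}\,(1+q^{-3/4}).
\end{equation*}
The bound of Bley and Thomas~\cite{BT} with exponent $3/2$ states that, for nonincreasing $f\geqslant0$ and all $\beta$,
\begin{equation*}
\frac1\beta\log\Big\langle\exp\int_0^\beta\!\dd t\int_0^t\!\frac{f(t-s)\,\dd s}{|{\bf x}(t)-{\bf x}(s)|^{3/2}}\Big\rangle_0\leqslant\frac{54}{(d-3/2)^6}\Big(\int f\,\dd u\Big)^4+\frac32\langle|{\bf z}|^{-3/2}\rangle\int\frac{f\,\dd u}{u^{3/4}} .
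\end{equation*}
Here $\langle|{\bf z}|^{-3/2}\rangle\leqslant(d-2)^{-3/4}$. For $f=y\,d^{7/4}e^{-u/2}$ the right side is at most $Cd(y+y^4)$. Hence, for any fixed $\gamma'>0$, the quantity $(d\beta)^{-1}\log\langle e^{d\gamma'I[V-V_\epsilon]}\rangle_0$ vanishes as $\epsilon\to0$, uniformly in $d$ and $\beta$. H\"older's inequality with exponents $\gamma\in(1,2]$ and $\gamma'=\gamma/(\gamma-1)$ now gives
\begin{equation*}
\mathcal P\big[I[V]+\eta Q\big]\leqslant-\gamma^{-1}\E_*(\gamma c,\gamma\eta).
\end{equation*}
Equation~\eqref{eq:main} follows as $\gamma\to1$, by continuity of $\E_*$.

\emph{Energy and spectrum.} Jensen's inequality in the interacting measure, $\langle e^{d\eta Q}\rangle\geqslant e^{d\eta\langle Q\rangle}$, turns Eq.~\eqref{eq:main} into
\begin{equation*}
\limsup_{d\to\infty}\big[-E_d/d+\eta G_d(\tau)\big]\leqslant-\E_*(c,\eta).
\end{equation*}
At $\eta=0$ this and the Jensen-Feynman bound prove $E_d/d\to\E_*(c,0)$. If $G^\eta$ belongs to a minimizer of $\E_{c,\eta}$, it then follows that
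\begin{equation*}
\limsup_{d\to\infty}\eta\,G_d(\tau)\leqslant\E_*(c,0)-\E_*(c,\eta)\leqslant\eta\,G^\eta(\tau).
\end{equation*}
For $\alpha\notin\mathcal X$, $G^\eta$ tends to the unique optimal $G$ as $\eta\to0$. Taking both signs of $\eta$ gives $G_d(\tau)\to G(\tau)$ for every $\tau$.

The function $\phi_\nu(\tau)$ is continuous in $\nu$ on the compact interval $[0,\infty]$ and vanishes at $\nu=\infty$. By Eq.~\eqref{eq:Gd}, every weak limit point $\rho$ of $\rho_d$ on this interval satisfies Eq.~\eqref{eq:spectral}. It has no mass at infinity, because $0\leqslant\tau-G(\tau)\leqslant\pi^{-1}\tau^2\int\Gamma\dd\omega$ implies $G'(0)=1$. It is unique, because its Laplace transform is $G'$. This proves (I), apart from the location of $\mathcal X$.

\section{Real frequency iteration}
Let $T$ map $G$ to the Green function obtained from Eqs.~\eqref{eq:EL} and \eqref{eq:G}. Since $\kappa\geqslant0$, $T$ preserves pointwise order. Call $G$ \emph{spectral} if it has the form~\eqref{eq:spectral} with a nonzero finite measure $\rho\geqslant0$. I use two standard facts~\cite{SSV}. A negative power of a Bernstein function, such as a spectral $G$, is the Laplace transform of a positive measure. The reciprocal of a complete Bernstein function is a Stieltjes function.

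By the first fact, for spectral $G$ the function $w$ is the Laplace transform of a measure $J\geqslant0$ on $[1,\infty)$. It is given by Eq.~\eqref{eq:J} whenever $0<g<\infty$, and integration over $t$ yields Eq.~\eqref{eq:GammaJ}. As a function of $s=\omega^2$,
\begin{equation*}
s(1+\Gamma)=s+\int\frac{J(\dd\nu)}{\nu}\frac{s}{s+\nu^2}
\end{equation*}
is a complete Bernstein function that behaves as $s$ at infinity. By the second fact its reciprocal has the form~\eqref{eq:rho} with a probability measure. Moreover $1+\Gamma$ is analytic and positive for $s>-1$. The new measure therefore has an atom $1/M$ at zero, with $M=1+\Gamma(0)<\infty$, and no weight in $(0,1)$.

Every image of $T$ is at most $t$. Hence the iterates of $G(t)=t$ decrease and stay above every solution. For the lower sequence start from $G_0=\phi_{\nu_0}/(16\pi^2)$ and note that
\begin{equation}
\frac{t}{1+\nu t}\leqslant\phi_\nu(t)\leqslant\frac{2t}{1+\nu t}.
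\label{eq:phi}
\end{equation}
By Eq.~\eqref{eq:low}, $G_0$ lies below any given solution once $\nu_0\geqslant2L/\pi$. A single $\nu_0$ serves for all minimizers, since $K$ is bounded on them. The memory function generated by $G_0$ satisfies $\omega^2\Gamma\leqslant Cc\,(\nu_0^{3/2}+\omega^{1/2})$, which is at most $\omega^2+\nu_0^2$ for large $\nu_0$. Then $TG_0\geqslant\phi_{\nu_0}/2\geqslant G_0$, so these iterates increase.

By dominated convergence the limits $G^\pm$ of the two sequences are solutions. The compactness argument at the end of the previous section shows that they are spectral and that the spectra converge weakly. In particular, \emph{every solution lies between two spectral solutions} $G^-\leqslant G^+$. This proves (II), apart from the equality of the two limits.

\section{Strong coupling line shape}
Consider any spectral solution. Constants in this section are uniform for large $v=c^2$.

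\emph{Moments.} Since $1-a=a\Gamma$, the first moment of $\rho$ obeys
\begin{equation}
m\equiv\int\nu\,\rho(\dd\nu)=\frac2\pi\int(1-a)\,\dd\omega=\int wG\,\dd t=c\int e^{-t}G^{-1/2}\dd t .
\label{eq:m}
\end{equation}
The function $\phi_\nu$ is convex in $\nu$, so $G\geqslant\phi_m$. Using $\int[(1-e^{-x})^{-1/2}-1]\dd x=2\log2$ one finds $\sqrt m\leqslant c\,(1+2\log2/m)$. Hence $m\leqslant v+C$.

Because $J$ is supported on $\nu\geqslant1$, Eq.~\eqref{eq:GammaJ} gives $\Gamma\geqslant(M-1)/(1+\omega^2)$. Thus $a\leqslant(1+\omega^2)/(M+\omega^2)$ and
\begin{equation*}
g=\frac2\pi\int\frac{a-1/M}{\omega^2}\,\dd\omega\leqslant M^{-1/2}.
\end{equation*}
Next use $G\leqslant g+t/M$ and Jensen's inequality for the weight $t^2e^{-t}/2$:
\begin{equation*}
M-1=\frac c2\int t^2e^{-t}G^{-3/2}\dd t\geqslant c\left(M^{-1/2}+3/M\right)^{-3/2}.
\end{equation*}
This implies $v<\sqrt M(1+3/\sqrt M)^3\leqslant\sqrt M+63$, and so $g\leqslant1/v+C/v^2$. Combining the bounds,
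\begin{equation}
0\leqslant\int_{\nu>0}\frac{(\nu-v)^2}{\nu}\,\rho(\dd\nu)=m-2v\left(1-\frac1M\right)+v^2g\leqslant C.
\label{eq:var}
\end{equation}
The left inequality supplies matching lower bounds on $m$ and $g$. Together with $\sqrt M\leqslant1/g$ this gives
\begin{equation}
m=v+\mathcal O(1),\qquad 1/g=v+\mathcal O(1),\qquad\sqrt M=v+\mathcal O(1).
\label{eq:moments}
\end{equation}
For the quantities in Eq.~\eqref{eq:J} it follows that
\begin{equation*}
c\,g^{-3/2}=v^2+\mathcal O(v),\qquad\langle(X-v)^2\rangle\leqslant Cv,\qquad\langle Y_0\rangle,\langle Y_1\rangle\leqslant C/v.
\end{equation*}
By Chebyshev's inequality, the event $X<7v/8$ has probability at most $C/v$.

\emph{The equation near the line.} Fix $\zeta$ with ${\rm Im}\,\zeta>0$, on which constants may now depend, and put $z=v+\sqrt v\zeta$. For $\nu\geqslant0$ and large $v$ one has $|z-\nu|\geqslant\sqrt v\,{\rm Im}\,\zeta$ and $|z+\nu|\geqslant v/2$. In particular $R=\sqrt v\int\rho(\dd\nu)/(z-\nu)$ is bounded. At $\omega^2=-z^2$, Eqs.~\eqref{eq:rho}, \eqref{eq:J} and \eqref{eq:GammaJ} read
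\begin{equation}
(z^2-\Sigma)\int\frac{\rho(\dd\nu)}{z^2-\nu^2}=1,\qquad\Sigma=\frac{c}{g^{3/2}}\sum_{n\geqslant0}b_n\langle f(\Omega_n)\rangle,
\label{eq:Dyson}
\end{equation}
where $b_0=1$, $b_1=3/2$, $b_n\leqslant n+1$, and
\begin{equation*}
f(\nu)=\frac{z^2}{\nu(z^2-\nu^2)}=\frac1\nu+\frac{1}{2(z-\nu)}-\frac{1}{2(z+\nu)}.
\end{equation*}
The function $f$ is bounded on $\nu\geqslant1$, and its last term is always $\mathcal O(1/v)$.

For $n=0$ use $|1/\Omega_0-1|\leqslant Y_0$ and $|(z-\Omega_0)^{-1}-z^{-1}|\leqslant C\Omega_0v^{-3/2}$. This gives
\begin{equation*}
\langle f(\Omega_0)\rangle=1+\mathcal O(1/v).
\end{equation*}

For $n=1$, Chebyshev's inequality and $\Omega_1\geqslant1$ give $\langle1/\Omega_1\rangle=\mathcal O(1/v)$. Furthermore $|(z-\Omega_1)^{-1}-(z-X_1)^{-1}|\leqslant C(1+Y_1)/v$. The distribution of $X$ differs from $\rho$ in total variation by at most $1/M+\langle|1-gX|\rangle=\mathcal O(v^{-1/2})$. Since $|z-\nu|^{-1}\leqslant Cv^{-1/2}$,
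\begin{equation*}
\langle f(\Omega_1)\rangle=\frac{R}{2\sqrt v}+\mathcal O(1/v).
\end{equation*}

For $n\geqslant2$ there are two cases. If $\Omega_n\geqslant3nv/4$, then $|z|^2\leqslant\Omega_n^2/2$ and $|f(\Omega_n)|\leqslant C/(n^3v)$. Otherwise more than $n/7$ of the $X_i$ lie below $7v/8$, which has probability at most $2^n(C/v)^{\lceil n/7\rceil}$. For large $v$, therefore,
\begin{equation*}
\sum_{n\geqslant2}b_n\,|\langle f(\Omega_n)\rangle|\leqslant C\sum_{n\geqslant2}(n+1)\left[\frac{1}{n^3v}+2^n\left(\frac Cv\right)^{\lceil n/7\rceil}\right]=\mathcal O(1/v).
\end{equation*}

Altogether $\Sigma=v^2+\frac34v^{3/2}R+\mathcal O(v)$. The remaining ingredients of Eq.~\eqref{eq:Dyson} are
\begin{equation*}
z^2=v^2+2v^{3/2}\zeta+\mathcal O(v),\qquad\int\frac{\rho(\dd\nu)}{z^2-\nu^2}=\frac{R+\mathcal O(v^{-1/2})}{2v^{3/2}},
\end{equation*}
and Eq.~\eqref{eq:R} follows. The two roots of $R(\zeta-3R/8)=1$ are not real and have product $8/3$, so their imaginary parts have opposite signs. Since ${\rm Im}\,R<0$,
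\begin{equation*}
R(\zeta)\to\frac43\left(\zeta-\sqrt{\zeta^2-3/2}\right)=\frac{4}{3\pi}\int_{-\sqrt{3/2}}^{\sqrt{3/2}}\frac{\sqrt{3/2-x^2}}{\zeta-x}\,\dd x .
\end{equation*}
Convergence of Stieltjes transforms to that of a probability measure implies weak convergence. This proves the semicircle law for all spectral solutions. The next section shows that for large $\alpha$ the minimizer is such a solution, which gives (III).

\section{Uniqueness at weak and strong coupling}
It remains to show that two spectral solutions $G^-\leqslant G^+$ coincide if $\alpha\leqslant3/2$ or if $\alpha$ is large. Since every solution lies between two spectral ones, with $G^+$ the limit of the upper sequence, the solution is then unique.

\emph{Weak coupling.} Let $\lambda=\sup_tG^+/G^-$, which lies in $[1,M^-]$. Then $\Gamma^+\geqslant\lambda^{-3/2}\Gamma^-$. The weighted inequality of arithmetic and geometric means gives
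\begin{equation*}
\frac{a^+}{a^-}\leqslant\frac{1+\Gamma^-}{1+\lambda^{-3/2}\Gamma^-}\leqslant\lambda^{\frac32\Gamma^-/(1+\Gamma^-)}\leqslant\lambda^{\frac32(1-1/M^-)}.
\end{equation*}
The same bound holds for $G^+/G^-$, so $\lambda=1$ whenever $M^-<3$.

For $\alpha\leqslant3/2$ one has $c\sqrt\pi\leqslant1$. Insert $G\geqslant\phi_m\geqslant t/(1+mt)$ in Eq.~\eqref{eq:m} and apply Jensen's inequality. The result is $m\leqslant(1+m/2)^{1/2}$, so $m<4/3$. In the same way
\begin{equation*}
M-1\leqslant\frac c2\int t^{1/2}e^{-t}(1+mt)^{3/2}\dd t\leqslant\frac14\left(1+3m+\frac{15}{4}m^2\right)^{3/4}<2,
\end{equation*}
as required.

\emph{Strong coupling.} Put $\Delta=1-G^-/G^+$ and $\|\Delta\|=\sup_t\Delta(t)/(1+t/24)$. Then $w^--w^+\leqslant\frac32\Delta\,w^-$. For $\nu\geqslant1$,
\begin{equation*}
\int\kappa\,t\,e^{-\nu t}\dd t=\left(\frac1\nu+\frac{2\nu}{\nu^2+\omega^2}\right)\int\kappa\,e^{-\nu t}\dd t\leqslant3\int\kappa\,e^{-\nu t}\dd t .
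\end{equation*}
Hence $\Gamma^--\Gamma^+\leqslant\frac{27}{16}\|\Delta\|\,\Gamma^-$, and so $a^+-a^-\leqslant\frac{27}{16}\|\Delta\|\,a^+(1-a^-)$. In the time domain this reads $G^+-G^-\leqslant\frac{27}{16}\|\Delta\|\,\Theta$, with
\begin{equation*}
\Theta=\iint\rho^+(\dd\nu)\rho^-(\dd\mu)\,\mu^2\,\frac{\phi_\nu-\phi_\mu}{\mu^2-\nu^2}\leqslant\iint\rho^+(\dd\nu)\rho^-(\dd\mu)\,\frac{\mu\,\phi_\nu}{\mu+\nu}\leqslant\int\rho^+(\dd\nu)\,\frac{m^-\phi_\nu}{m^-+\nu}.
\end{equation*}
Here $\mu=0$ does not contribute. The first inequality holds because $\nu\phi_\nu$ increases with $\nu$, and the second is Jensen's.

For $\nu\geqslant3v/4$, Eq.~\eqref{eq:moments} gives $m^-/(m^-+\nu)\leqslant4/7+C/v$. By Eq.~\eqref{eq:var}, the frequencies below $3v/4$ contribute at most $t/M^++C\min(1,vt)/v^2$ to $\Theta$. By Eq.~\eqref{eq:phi}, $G^+\geqslant t/(1+m^+t)$, so this contribution is at most $C(1+t)G^+/v$. Therefore
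\begin{equation*}
\Delta(t)\leqslant\frac{27}{16}\|\Delta\|\left[\frac47+\frac{C(1+t)}{v}\right],\qquad\text{and hence}\qquad\|\Delta\|\leqslant\left(\frac{27}{28}+\frac Cv\right)\|\Delta\| .
\end{equation*}
This forces $\Delta=0$ for all $\alpha$ from some finite $\alpha_*$ onward, which completes the proofs of (I), (II) and (III).

\end{document}
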